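\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vect}{\operatorname{span}}

\begin{document}
\title[Disjoint frequent hypercyclicity]{Disjoint frequent hypercyclicity of convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convolution operators $T_1,\dots,T_N$ on $H(\CC^d)$ are disjointly frequently hypercyclic if and only if no two of $I,T_1,\dots,T_N$ are proportional. The proof rests on a new criterion, which turns an exponential rate of disjoint mixing into disjoint frequent hypercyclicity. We apply it to operators sharing a holomorphic field of eigenvectors. In the opposite direction, we construct two frequently hypercyclic operators on the Hilbert space whose direct sum is not even upper frequently hypercyclic.
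\end{abstract}
\maketitle

\section{Introduction}

Frequent hypercyclicity \cite{BG06} asks that an orbit return to each nonempty open set along a set of times of positive lower density. Disjoint hypercyclicity \cite{Be07,BP07} asks that the orbits of one vector under several operators behave independently. The two requirements were combined in \cite{MMP22,MP21}.

\begin{definition}
Operators $T_1,\dots,T_N$ on a separable Fr\'echet space $X$ are {\bf disjointly frequently hypercyclic} if some $x\in X$ has the following property: for every nonempty open set $V\subset X^N$, the integers $n$ such that $(T_1^nx,\dots,T_N^nx)\in V$ form a set of positive lower density.
\end{definition}

For $N=1$ this is frequent hypercyclicity, and the same definition with the upper density gives upper frequent hypercyclicity.

Martin, Menet and Puig \cite{MMP22} studied this property for pseudo-shifts. Bayart \cite{Ba23} determined the pairs of linear fractional composition operators on $H^2(\DD)$ which have it. His answer shows that the property is delicate: two such operators may be frequently hypercyclic and disjointly hypercyclic, and still fail to be disjointly frequently hypercyclic.

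\smallskip

Our main aim is to solve the same problem for convolution operators on $H(\CC^d)$, namely the operators which commute with all translations. They are the operators $\phi(D)$, where $\phi$ is an entire function of exponential type, and they include the translations of Birkhoff and the derivative of MacLane. Godefroy and Shapiro \cite{GS91} proved that $\phi(D)$ is hypercyclic as soon as $\phi$ is not constant. Bonilla and Grosse-Erdmann \cite{BGE06} proved that it is then frequently hypercyclic. Various tuples of convolution operators are shown to be disjointly hypercyclic in \cite{Be07,BP07,BMPS12}. For disjoint frequent hypercyclicity, the closest result that we know is due to Bayart, Grivaux, Matheron and Menet \cite{BGMM}. They give a sufficient condition in terms of eigenvectors and deduce that the derivative and a nontrivial translation are disjointly frequently hypercyclic on $H(\CC)$. We show that the obvious obstruction is the only one.

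\begin{theorem}\label{thm:conv}
Let $T_1,\dots,T_N$ be convolution operators on $H(\CC^d)$. They are disjointly frequently hypercyclic if and only if no two of the operators $I,T_1,\dots,T_N$ are proportional.

In that case, let $(A_p)$ be any sequence of sets of positive lower density and let $(V_p)$ be any sequence of nonempty open subsets of $H(\CC^d)^N$. There is a dense set of functions $f$ of exponential type such that, for every $p$, the set $\{n\in A_p:\ (T_1^nf,\dots,T_N^nf)\in V_p\}$ has positive lower density.
\end{theorem}

The second assertion is the disjoint form of the hereditary frequent hypercyclicity of \cite{BGMM}.

The criteria of \cite{MMP22} and \cite{Ba23} build the vector as a series of pieces. Each piece is used at one time, and all the operators have to send it close to zero at the other selected times. For general symbols there is no visible way to find such pieces, because one symbol may be large wherever another one has modulus one. This already happens for $\phi_1(\lambda)=\lambda$ and $\phi_2(\lambda)=3e^\lambda$. Our criterion (Theorem \ref{thm:criterion}) puts no condition on the future of a piece. We let it grow, and we cancel it at the next step of an iteration of Nash--Moser type. What is needed instead is an exponential rate of disjoint mixing.

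We obtain this rate from potential theory, for operators which share a holomorphic field of eigenvectors (Theorem \ref{thm:field}). The method works on Banach spaces as well. It also produces common frequently hypercyclic vectors, a problem studied in \cite{CEMM22} (see also \cite{ECMM26}).

\begin{corollary}\label{cor:common}
Finitely many hypercyclic convolution operators on $H(\CC^d)$ always have a common frequently hypercyclic vector. So do finitely many hypercyclic adjoints of multiplication operators on $H^2(\DD)$.
\end{corollary}

The last section goes in the opposite direction. If $T_1,T_2$ are disjointly frequently hypercyclic, then $T_1\oplus T_2$ is frequently hypercyclic. Grivaux, Matheron and Menet \cite{GMM21} asked whether the direct sum of two frequently hypercyclic operators is always at least upper frequently hypercyclic. This is true when the two summands are equal \cite{EEM21}. It is false for weighted shifts on $c_0$, but weighted shifts on $\ell^p$ cannot provide a counterexample \cite{BGMM}. We give one on the Hilbert space, and we show that every conceivable pattern of disjointness occurs there.

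\begin{theorem}\label{thm:sums}
Let $\mathcal K$ be a family of nonempty finite subsets of $\NN$ which contains the singletons and is stable under taking nonempty subsets. There exist chaotic operators $T_1,T_2,\dots$ on $\ell^2$ such that, for every nonempty finite set $F\subset\NN$,
\begin{enumerate}[(a)]
\item if $F\in\mathcal K$, the operators $T_\nu$, $\nu\in F$, are disjointly frequently hypercyclic;
\item if $F\notin\mathcal K$, then $\bigoplus_{\nu\in F}T_\nu$ is not upper frequently hypercyclic.
\end{enumerate}
Moreover, no operator $T_\nu\oplus T_\nu^2$ is upper frequently hypercyclic.
\end{theorem}

\noindent{\bf Notation.} If $\mathbf T=(T_1,\dots,T_N)$, we write $\mathbf T^nx=(T_1^nx,\dots,T_N^nx)$ and $T_0=I$. We set $\|g\|_K=\sup_K|g|$. A set $S\subset\NN$ is syndetic if it meets every interval of $\NN$ of some fixed length. The symbol $\lesssim$ hides an absolute constant.

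\section{A quantitative criterion}

In this section $(Z,\|\cdot\|)$ is a Banach space and $Y$ is a linear subspace of $Z$ endowed with another norm $|\cdot|$. One should think of $|y|$ as a measure of the complexity of $y$.

\begin{definition}\label{def:tame}
A set $\mathcal T$ of tuples of operators on $Z$ is {\bf tame} if there exist $\gamma,\kappa,m_*>0$ such that every $(T_1,\dots,T_N)\in\mathcal T$ satisfies the following conditions.
\begin{itemize}
\item[(T1)] $\|T_i\|\leq e^\kappa$ for $i=1,\dots,N$.
\item[(T2)] For every integer $m\geq m_*$ and all $y_0,\dots,y_N\in Y$ with $|y_i|\leq e^{\gamma m}$, there exists $u\in Y$ such that
$$|u|\leq e^{\kappa m}\quad\text{and}\quad\|T_i^mu-y_i\|\leq e^{-\gamma m}\quad\text{for }i=0,\dots,N.$$
\end{itemize}
\end{definition}

The operators need not commute, and $Y$ need not be invariant.

\begin{theorem}\label{thm:criterion}
Let $\mathcal T$ be tame. For each $p\geq1$, let $\mathbf T_p\in\mathcal T$, let $A_p\subset\NN$ have positive lower density, and let $\mathbf y_p$ be a tuple of vectors of $Y$ whose $i$-th entry is periodic for the $i$-th operator of $\mathbf T_p$. Let $x_0\in Y$ and $\veps>0$. There exist $x\in Z$ with $\|x-x_0\|<\veps$ and sets $B_p\subset A_p$ of positive lower density such that, for every $p$,
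$$\mathbf T_p^nx\to\mathbf y_p\quad\text{as }n\to+\infty,\ n\in B_p.$$
\end{theorem}

In particular, if $Z$ is separable, if $\{(T_1,\dots,T_N)\}$ is tame and if, for each $i$, the periodic points of $T_i$ lying in $Y$ are dense in $Z$, then $T_1,\dots,T_N$ are disjointly frequently hypercyclic. Some quantitative assumption is needed even for $N=1$, since a chaotic and mixing operator may fail to be upper frequently hypercyclic \cite{GMM21}.

We shall work on short and widely spaced intervals of times, as in \cite{BR15} and \cite{Ba23}. The idea of following a periodic orbit during a time proportional to the elapsed time appears in \cite{GMM21}. The first lemma shares the intervals among the indices $p$.

\begin{lemma}\label{lem:syndetic}
Let $(S_p)_{p\geq1}$ be syndetic sets and let $L\geq1$. There are pairwise disjoint syndetic sets $S'_p\subset S_p$ such that distinct elements of $\bigcup_pS'_p$ differ by at least $L$.
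\end{lemma}

\begin{proof}
Choose integers $\ell_0,\ell_1,\dots$ such that $\ell_p$ is a multiple of $2\ell_{p-1}$ and every interval of length $\ell_{p-1}-2L>0$ meets $S_p$. Call $p$-cell an interval $[a\ell_p,(a+1)\ell_p)$ with $a\in\NN$.

Fix $P\geq1$. We select points in $[\ell_P,\ell_{P+1})$ in steps $p=P,P-1,\dots,1$, in such a way that before step $p$ each $p$-cell of this range contains at most one selected point. At step $p$ we choose, in each $p$-cell of the range, a $(p-1)$-cell which contains no selected point. In it we select a point of $S_p$ at distance at least $L$ from its complement, and we put this point in $S'_p$. Each $(p-1)$-cell then contains at most one selected point, so that we may continue.

We do this for every $P$. Each $p$-cell then meets $S'_p$, and the selected points are $L$-separated.
\end{proof}

The second lemma is the iteration.

\begin{lemma}\label{lem:shadow}
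Let $\mathcal T$ be tame, and set $\Lambda=2+\kappa/\gamma$ and $\delta=\gamma/(2\kappa)$. Let $(m_j)_{j\geq1}$ be integers with $m_1\geq\max(m_*,1/\gamma)$ and $m_{j+1}\geq\Lambda m_j$. For each $j$, let $(T_{j,i})_i\in\mathcal T$ and let $(y_{j,i})_i$ be vectors of $Y$ with $|y_{j,i}|\leq e^{\gamma m_j}$. Let $x_0\in Y$ with $|x_0|\leq e^{\gamma m_1}$. There exists $x\in Z$ such that $\|x-x_0\|\leq2e^{-\gamma m_1}$ and, for all $j$ and $i$,
$$\|T_{j,i}^{m_j+n}x-T_{j,i}^ny_{j,i}\|\leq3e^{-\gamma m_j/2}\quad\text{whenever }0\leq n\leq\delta m_j.$$
\end{lemma}

\begin{proof}
Suppose that $x_{j-1}\in Y$ satisfies $|x_{j-1}|\leq e^{\gamma m_j}$. Condition (T2) gives $x_j\in Y$ with
$$\|x_j-x_{j-1}\|\leq e^{-\gamma m_j},\qquad\|T_{j,i}^{m_j}x_j-y_{j,i}\|\leq e^{-\gamma m_j},\qquad|x_j|\leq e^{\kappa m_j}\leq e^{\gamma m_{j+1}}.$$
The last inequality allows us to go on. The sequence $(x_j)$ converges in $Z$ to some $x$, and $\|x-x_j\|\leq2e^{-\gamma m_{j+1}}$ for all $j\geq0$. By (T1),
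$$\|T_{j,i}^{m_j}x-y_{j,i}\|\leq e^{-\gamma m_j}+2e^{\kappa m_j-\gamma m_{j+1}}\leq3e^{-\gamma m_j}.$$
It remains to apply $T_{j,i}^n$, whose norm is at most $e^{\kappa\delta m_j}=e^{\gamma m_j/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\Lambda,\delta$ be as above, let $b=1+\delta$, and let $q_p$ be a common period of the entries of $\mathbf y_p$. Fix $p$, and choose $\eta>0$ and $G\in\NN$ such that $A_p$ has lower density greater than $2\eta$ and $b^{-G}<\eta/2$. For large $s$, the set $A_p\cap[b^s,b^{s+G})$ has at least $\eta b^{s+G}$ elements. By the pigeonhole principle, there are $c_p>0$ and a syndetic set $S_p$ with the following property: for each $s\in S_p$, there is a set
$$B_{p,s}\subset A_p\cap[b^s,b^{s+1})$$
which has at least $c_pb^s$ elements, all congruent modulo $q_p$.

We remove finitely many points from $S_p$. We may thus assume that every $m\geq b^{\min S_p}$ satisfies $m\geq\max(m_*,1/\gamma)$ and $2e^{-\gamma m}<\veps$, and that $e^{\gamma m}$ bounds $|x_0|$ and the $|\cdot|$-norms of the entries of $\mathbf y_p$.

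Apply Lemma \ref{lem:syndetic} with $L$ such that $b^{L-1}\geq\Lambda$, and set $B_p=\bigcup_{s\in S'_p}B_{p,s}$. Since $S'_p$ is syndetic, $B_p$ has positive lower density. Enumerate the integers $\min B_{p,s}$, for $p\geq1$ and $s\in S'_p$, as an increasing sequence $(m_j)$. Then $m_{j+1}\geq\Lambda m_j$. Let $x$ be given by Lemma \ref{lem:shadow}, where we attach $\mathbf T_p$ and $\mathbf y_p$ to $m_j=\min B_{p,s}$. Every element of $B_{p,s}$ can be written $m_j+n$, where $0\leq n\leq\delta m_j$ and $q_p$ divides $n$. Hence each entry of $\mathbf T_p^{m_j+n}x-\mathbf y_p$ has norm at most $3e^{-\gamma m_j/2}$.
\end{proof}

\section{Operators with a common field of eigenvectors}

\subsection{Statement of the result}

Let $X$ be a complex Fr\'echet space, let $\Omega\subset\CC^d$ be a connected open set, and let $E:\Omega\to X$ be a holomorphic map whose range spans a dense subspace of $X$. An operator $T$ on $X$ has {\bf symbol} $\phi\in H(\Omega)$ if $TE(\lambda)=\phi(\lambda)E(\lambda)$ for all $\lambda\in\Omega$. We always set $\phi_0=1$, and we regard the constant $-\infty$ as plurisubharmonic.

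\begin{definition}\label{def:indep}
A tuple $(\phi_1,\dots,\phi_N)\in H(\Omega)^N$ is {\bf dependent} if there exist plurisubharmonic functions $v_0,\dots,v_N\leq0$ on $\Omega$, at least one of which vanishes identically, such that for almost every $\lambda\in\Omega$ the maximum
$$\max_{0\leq i\leq N}\big(\log|\phi_i(\lambda)|+v_i(\lambda)\big)$$
is attained by at least two indices. Otherwise it is {\bf independent}.

A set $\mathcal F$ of tuples is {\bf admissible} if every sequence in $\mathcal F$ has a subsequence, made of tuples of the same length, which converges locally uniformly to an independent tuple.
\end{definition}

Every finite set of independent tuples is admissible. Explicit conditions for independence are given in Section \ref{sec:appl}.

\begin{theorem}\label{thm:field}
Let $(\mathbf T_p)_{p\geq1}$ be tuples of operators on $X$, not necessarily distinct, whose tuples of symbols belong to an admissible set $\mathcal F$. For each $p$, let $A_p\subset\NN$ have positive lower density and let $V_p$ be a nonempty open subset of $X^{N_p}$, where $N_p$ is the length of $\mathbf T_p$. There is a dense set of vectors $x\in X$ such that
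$$\{n\in A_p:\ \mathbf T_p^nx\in V_p\}\ \text{ has positive lower density for every }p.$$
These vectors have the form $\int E\,d\mu$, where $\mu$ is a complex measure with compact support in $\Omega$.
\end{theorem}

In particular, operators whose symbols form an independent tuple are disjointly frequently hypercyclic.

\subsection{An inequality for sums of powers}

We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $(v_r)$ be subharmonic functions on a connected open set, uniformly bounded above on each compact subset. Either $v_r\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. In the latter case, along this subsequence, $\limsup_r\sup_Kv_r\leq\sup_Kv$ for every compact set $K$. If the $v_r$ are plurisubharmonic, so is $v$. Taking such limits of normalized logarithms is a familiar device in value distribution theory, see \cite{ES92}.

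\begin{proposition}\label{prop:ineq}
Let $\mathcal F$ be admissible and let $K_0\subset\Omega$ be a compact set with nonempty interior. There exist a compact set $K$, with $K_0\subset K\subset\Omega$, and $r\geq1$ such that
\begin{equation}\label{eq:ineq}
\sum_{i=0}^N\|g_i\|_{K_0}\leq e^{rm}\Big\|\sum_{i=0}^N\phi_i^mg_i\Big\|_{K_0}+e^{-m/r}\sum_{i=0}^N\|g_i\|_K
\end{equation}
for all $(\phi_1,\dots,\phi_N)\in\mathcal F$, all integers $m\geq r$ and all $g_0,\dots,g_N\in H(\Omega)$.
\end{proposition}

\begin{proof}
Let $(K_r)_{r\geq1}$ be an exhaustion of $\Omega$ by compact sets containing $K_0$. Suppose that the statement fails for every pair $(K_r,r)$. We get integers $m_r\geq r$, tuples $(\phi_{i,r})_i\in\mathcal F$ and functions $g_{i,r}$ which violate \eqref{eq:ineq}. We normalize them by $\sum_i\|g_{i,r}\|_{K_r}=1$. With $G_r=\sum_i\phi_{i,r}^{m_r}g_{i,r}$, we then have
\begin{equation}\label{eq:violate}
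\|G_r\|_{K_0}\leq e^{-rm_r}\qquad\text{and}\qquad\sum_i\|g_{i,r}\|_{K_0}\geq e^{-m_r/r}.
\end{equation}

Passing to a subsequence, we may assume that the tuples have a fixed length $N$ and converge to an independent tuple $(\phi_1,\dots,\phi_N)$. We may also assume that $\|g_{i_0,r}\|_{K_0}\geq e^{-m_r/r}/(N+1)$ for a fixed index $i_0$. The functions
$$v_{i,r}=\frac1{m_r}\log|g_{i,r}|$$
are plurisubharmonic, and nonpositive on $K_r$. After a further extraction, each sequence $(v_{i,r})_r$ converges almost everywhere to a plurisubharmonic function $v_i\leq0$, the convergence being in $L^1_{\rm loc}$ unless the sequence tends locally uniformly to $-\infty$.

Since $\sup_{K_0}v_{i_0,r}\to0$, we have $\sup_{K_0}v_{i_0}=0$. This supremum is attained, so that $v_{i_0}\equiv0$ by the maximum principle.

The functions $m_r^{-1}\log|G_r|$ are uniformly bounded above on each compact subset of $\Omega$. By \eqref{eq:violate}, they tend uniformly to $-\infty$ on $K_0$, which has positive measure. No subsequence can converge in $L^1_{\rm loc}$, and therefore they tend to $-\infty$ everywhere on $\Omega$.

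For almost every $\lambda$ and every $i$,
$$\frac1{m_r}\log|\phi_{i,r}(\lambda)^{m_r}g_{i,r}(\lambda)|\to\log|\phi_i(\lambda)|+v_i(\lambda).$$
If at such a point the maximum of the right-hand sides were attained by a single index, it would be finite and the corresponding term of $G_r(\lambda)$ would dominate all the others. Then $m_r^{-1}\log|G_r(\lambda)|$ would have a finite limit, which we have excluded. Thus $(\phi_1,\dots,\phi_N)$ is dependent, a contradiction.
\end{proof}

\subsection{Periodic points}

\begin{lemma}\label{lem:periodic}
Let $\mathcal F$ be admissible. There is a relatively compact open set $U\subset\Omega$ such that, for every entry $\phi$ of a tuple of $\mathcal F$, the vectors $E(\lambda)$ with $\lambda\in U$ and $\phi(\lambda)$ a root of unity span a dense subspace of $X$.
\end{lemma}

\begin{proof}
Each entry $\phi_i$, $i\geq1$, of an independent tuple takes values of modulus less than $1$ and values of modulus greater than $1$. Indeed, if $|\phi_i|\leq1$ on $\Omega$, we get a dependence by setting $v_i=0$ and $v_0=\log|\phi_i|$. If $|\phi_i|\geq1$, we set $v_0=0$ and $v_i=-\log|\phi_i|$. In both cases the other $v_j$ are taken equal to $-\infty$.

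Exhaust $\Omega$ by connected, relatively compact open sets. By admissibility, one of them, say $U$, is such that every entry $\phi$ of a tuple of $\mathcal F$ takes both kinds of values in $U$.

Let $x^*\in X^*$, and assume that $g=x^*\circ E$ vanishes at the points of $U$ where $\phi$ is a root of unity. Since $\phi$ is an open map, $g$ vanishes on $U\cap\{|\phi|=1\}$. If $g\not\equiv0$, the set $U\setminus\{g=0\}$ is connected and dense in $U$. It meets both $\{|\phi|<1\}$ and $\{|\phi|>1\}$ but not $\{|\phi|=1\}$, which is impossible. Hence $g\equiv0$ and $x^*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

Let $U$ be given by Lemma \ref{lem:periodic}, let $K_0=\overline U$, and let $K,r$ be given by Proposition \ref{prop:ineq}. Let $(Z,\|\cdot\|)$ be the dual of $(H(\Omega),\|\cdot\|_K)$ and let $(Y,|\cdot|)$ be the dual of $(H(\Omega),\|\cdot\|_{K_0})$. Then $Y\subset Z$. For $\phi\in H(\Omega)$, define an operator $S_\phi$ on $Z$ by $(S_\phi\nu)(g)=\nu(\phi g)$, so that $\|S_\phi\|\leq\|\phi\|_K$.

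We claim that the set of tuples $(S_{\phi_1},\dots,S_{\phi_N})$, $(\phi_1,\dots,\phi_N)\in\mathcal F$, is tame. Put $\gamma=1/(2r)$ and $m_*=r$. By admissibility, we may choose $\kappa\geq r+\gamma$ such that $\|\phi\|_K\leq e^\kappa$ for all the entries $\phi$ of the tuples of $\mathcal F$. This gives (T1). Let $m\geq r$ and let $y_0,\dots,y_N\in Y$ with $|y_i|\leq e^{\gamma m}$. By \eqref{eq:ineq}, for all $g_0,\dots,g_N\in H(\Omega)$,
$$\Big|\sum_{i=0}^Ny_i(g_i)\Big|\leq e^{\kappa m}\Big\|\sum_{i=0}^N\phi_i^mg_i\Big\|_{K_0}+e^{-\gamma m}\sum_{i=0}^N\|g_i\|_K.$$
Endow $H(\Omega)^{N+2}$ with the norm $(G,g_0,\dots,g_N)\mapsto e^{\kappa m}\|G\|_{K_0}+e^{-\gamma m}\sum_i\|g_i\|_K$. The form $\sum_iy_i(g_i)$ has norm at most $1$ on the subspace defined by $G=\sum_i\phi_i^mg_i$. The Hahn--Banach theorem provides $u\in Y$ and $w_0,\dots,w_N\in Z$ such that $|u|\leq e^{\kappa m}$, $\|w_i\|\leq e^{-\gamma m}$ and
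$$\sum_{i=0}^Ny_i(g_i)=u\Big(\sum_{i=0}^N\phi_i^mg_i\Big)+\sum_{i=0}^Nw_i(g_i)\quad\text{for all }g_0,\dots,g_N.$$
This means that $y_i=S_{\phi_i}^mu+w_i$ for each $i$, which is (T2).

We now come back to $X$. Each $\nu\in Z$ is represented by a measure $\mu$ on $K$ of total variation $\|\nu\|$. Set $J\nu=\int_KE\,d\mu$. Since $x^*(J\nu)=\nu(x^*\circ E)$ for all $x^*\in X^*$, this vector does not depend on the choice of $\mu$. The map $J:Z\to X$ is linear and continuous, and $TJ=JS_\phi$ whenever $T$ has symbol $\phi$.

For $\lambda\in U$, the evaluation at $\lambda$ belongs to $Y$, is an eigenvector of $S_\phi$ with eigenvalue $\phi(\lambda)$, and is mapped by $J$ to $E(\lambda)$. By Lemma \ref{lem:periodic}, $J(Y)$ is dense in $X$, and for each $p$ we can find a tuple $\mathbf y_p$ in $Y$ whose image under $J$ lies in $V_p$ and whose entries are periodic for the corresponding operators $S_\phi$. Theorem \ref{thm:criterion} gives $\nu\in Z$, as close as we wish to a prescribed element of $Y$, and sets $B_p\subset A_p$ of positive lower density such that $\mathbf T_p^nJ\nu\in V_p$ for all large $n\in B_p$. The vectors $x=J\nu$ have the required properties. \qed

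\section{Convolution operators and adjoint multipliers}\label{sec:appl}

We shall use the following remark. If $\phi,\psi\in H(\Omega)$ are nonzero and $|\phi|=c|\psi|$ on a set of positive measure, then $\phi$ and $\psi$ are proportional. Indeed, the real analytic function $|\phi|^2-c^2|\psi|^2$ vanishes identically, so that $\phi/\psi$ has constant modulus outside the zeros of $\psi$.

\subsection{Convolution operators}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
A multiple of the identity is not hypercyclic. If $T_i=cT_j$ with $i\neq j$ and $i,j\geq1$, the vectors $T_i^nf$ and $T_j^nf$ are always linearly dependent, and dependent pairs are not dense. Hence the condition is necessary.

Conversely, take $\Omega=\CC^d$ and $E(\lambda)(z)=\exp(\lambda_1z_1+\dots+\lambda_dz_d)$. These functions span a dense subspace of $H(\CC^d)$, and $T_i=\phi_i(D)$ has symbol $\phi_i$. Assume that no two of $\phi_0,\dots,\phi_N$ are proportional, and suppose that $v_0,\dots,v_N$ are as in Definition \ref{def:indep}. A plurisubharmonic function which is bounded above on $\CC^d$ is constant, by Liouville's theorem on each complex line. Thus each $v_i$ is a constant in $[-\infty,0]$. One of them is $0$, so that the maximum in Definition \ref{def:indep} is finite almost everywhere. Consequently there are indices $i\neq j$, with $v_i$ and $v_j$ finite, such that $\log|\phi_i|+v_i=\log|\phi_j|+v_j$ on a set of positive measure. Then $\phi_i$ and $\phi_j$ are proportional, a contradiction.

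The tuple of symbols is therefore independent and Theorem \ref{thm:field} applies. The functions $\int E\,d\mu$ that it provides are of exponential type. Letting $A_p=\NN$ and letting $V_p$ run over a basis of open sets, we get disjoint frequent hypercyclicity.
\end{proof}

\begin{remark}
The same proof gives the same characterization for convolutions by compactly supported distributions on $C^\infty(\RR^d)$. More generally, it works whenever the field $E$ is entire.
\end{remark}

\subsection{Bounded sets of eigenvalues}

On a Banach space the symbols are bounded and Liouville's theorem is not available. The next condition can replace it. Conditions of this kind, with strict inequalities, are used in \cite{Be07,BP07} to get disjoint hypercyclicity.

\begin{proposition}\label{prop:dominant}
Assume that no two of $\phi_0,\dots,\phi_N\in H(\Omega)$ are proportional and that, for each $i\in\{0,\dots,N\}$, there is $\lambda_i\in\Omega$ such that $|\phi_i(\lambda_i)|=\max_j|\phi_j(\lambda_i)|$. Then $(\phi_1,\dots,\phi_N)$ is independent.
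\end{proposition}

\begin{proof}
Let $v_0,\dots,v_N$ be as in Definition \ref{def:indep}, with $v_i\equiv0$. If $v_j\not\equiv0$, then $v_j(\lambda_i)<0$ by the maximum principle. Since $|\phi_i(\lambda_i)|\geq1$, upper semicontinuity gives $\log|\phi_j|+v_j<\log|\phi_i|$ near $\lambda_i$. Near $\lambda_i$, the maximum can thus only be attained by indices $j$ with $v_j\equiv0$. Two of the $|\phi_j|$ then agree on a set of positive measure, a contradiction.
\end{proof}

For instance, if $T$ has a nonconstant symbol which takes a value of modulus one, then $T,T^2,\dots,T^N$ are disjointly frequently hypercyclic.

On $H^2(\DD)$ we take $\Omega=\DD$ and $E(\lambda)(z)=(1-\lambda z)^{-1}$. The adjoint of the multiplication by $\psi\in H^\infty(\DD)$ has symbol $\lambda\mapsto\overline{\psi(\bar\lambda)}$.

\begin{proof}[Proof of Corollary \ref{cor:common}]
In both settings, an operator is hypercyclic exactly when its symbol is nonconstant and takes a value of modulus one \cite{GS91}. By Proposition \ref{prop:dominant}, each symbol forms an independent tuple of length one. We apply Theorem \ref{thm:field}, with $(\mathbf T_p,V_p)$ running over all pairs made of one of the operators and a basic open set.
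\end{proof}

The same argument applies to every countable family of such operators whose symbols lie in a compact subset of $H(\Omega)$ made of symbols of hypercyclic operators.

\begin{example}
Let $B$ be the backward shift and let $1<a<b$. The symbols $a\lambda$ and $b\lambda^2$ of $aB$ and $bB^2$ are independent on $\DD$, although Proposition \ref{prop:dominant} does not apply when $b>a^2$. If $v_0\equiv0$, the maximum is attained only once near the origin. If $v_2\equiv0$, it is attained only once near the unit circle. If $v_1\equiv0$, we must have $v_2(\lambda)=\log(a/b)-\log|\lambda|$ almost everywhere near the unit circle. This is impossible because the circular means of $v_2$ are nondecreasing. Hence $aB$ and $bB^2$ are disjointly frequently hypercyclic. For positive $a,b$, the condition $1<a<b$ is already necessary for disjoint hypercyclicity \cite{BP07}.
\end{example}

On Banach spaces we have only proved that independence is sufficient. We do not obtain a characterization of the disjointly frequently hypercyclic tuples of adjoint multipliers.

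\section{Direct sums on the Hilbert space}

\subsection{A family of operators}

We build an operator whose hypercyclic orbits leave every ball, in density, outside a prescribed set of times $W$. We use weighted cyclic blocks, as in \cite{Me17,GMM21}, and we prescribe one orbit through a triangular change of basis, an idea which goes back to Read \cite{Re88}.

Fix a nonempty set $\mathcal J\subset\NN$ and a map $\sigma:\mathcal J\to\NN$. For $j\in\mathcal J$, put $r_j=20^j$ and
$$I_j=[20r_j,25r_j),\qquad I'_j=(21r_j,24r_j),\qquad I''_j=[22r_j,23r_j].$$
Let $W=\bigcup_{j\in\mathcal J}[19r_j,26r_j]$. For $n\in\ZZ$, define
$$\theta(n)=\min\Big(1,\inf_{j\in\mathcal J}\frac{\operatorname{dist}(n,I''_j)}{r_j}\Big),\qquad\omega_n=(1+|n|)^{4\theta(n)-1}.$$
We say that $n$ is {\bf heavy} if it belongs to no $I'_j$, in which case $\omega_n=(1+|n|)^3$. On $I''_j$ we have $\omega_n=(1+n)^{-1}$. Since $|\theta(n+1)-\theta(n)|\lesssim(1+|n|)^{-1}$, the ratios $\omega_{n+1}/\omega_n$ are bounded.

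Let $\HH=\ell^2(\ZZ)\oplus\ell^2(\NN)$ and let $(e_n)$ be the canonical basis of the first summand. Let $(y_k)_{k\geq1}$ be a dense sequence of finitely supported vectors such that $y_k$ involves only the first $k-1$ basis vectors of the second summand. We shall choose integers $L_k,Q_k$ and cut the basis of the second summand into consecutive blocks $(f_{k,i})$, $i\in\ZZ/L_k^2\ZZ$. We write $|i|$ for the distance from $i$ to $0$ in this cyclic group and we set
$$\rho_{k,i}=k^{-1}\exp\big(\min(|i|,L_k)/k\big),\qquad M_k=k^{-1}e^{L_k/k}.$$
The operator is defined by $Tq_n=q_{n+1}$ and $Tp_{k,i}=p_{k,i+1}$, where
\begin{align*}
p_{k,i}&=\rho_{k,i}f_{k,i}+h_{k,i},&h_{k,i}&=\begin{cases}T^iy_k&\text{if }-L_k<i<L_k,\\0&\text{if }|i|\geq L_k,\end{cases}\\
q_n&=\omega_ne_n+g_n,&g_n&=\begin{cases}p_{k,n}&\text{if }n\in I_j,\ \sigma(j)=k,\ r_j\geq Q_k,\\0&\text{otherwise.}\end{cases}
\end{align*}

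These formulas are to be read by induction on $k$, as follows. Let $P_k$ be the span of the $p_{l,i}$, $l\leq k$, and $P_0=\{0\}$. Suppose that the steps $l<k$ are done and that
\begin{equation}\label{eq:hsupport}
h_{l,i}\in P_{l-1}+\vect\{e_n:\ |n|\leq2L_l\}
\end{equation}
for these $l$. Define $q'_n$ like $q_n$, but with $g_n$ replaced by $0$ on the intervals $I_j$ such that $\sigma(j)\geq k$. The $q'_n$ and $P_{k-1}$ span all the $e_n$ and all the $f_{l,i}$, $l<k$. We may therefore write $y_k=\sum_{|n|\leq d}c_nq'_n+b$ with $b\in P_{k-1}$. Put $C_k=2(1+d)^3\sum_n|c_n|+\max_s\|T^sb\|$. Choose $L_k\geq\max(d,10,2L_{k-1}^3)$, where $L_0=0$, so large that
\begin{equation}\label{eq:Gamma}
\Gamma_k:=2C_kL_k^2(1+L_k+L_k^3)^3\leq4^{-k}k^{-1}e^{L_k/(2k)}\leq4^{-k}M_k.
\end{equation}
For $-L_k<i<L_k$, set $h_{k,i}=\sum_nc_nq'_{n+i}+T^ib$, which satisfies \eqref{eq:hsupport}. Finally choose $Q_k$ larger than $Q_{k-1}$, than $2L_k^3$ and than $\max_i\|p_{k,i}\|$.

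The choice of $Q_k$ ensures that
\begin{equation}\label{eq:g}
g_n\in P_{k-1}\text{ and }q_n=q'_n\text{ if }n<40L_k^3,\qquad\|T^sg_n\|\leq|n|\text{ for all }n,s.
\end{equation}
Let $\HH_k$ be the span of the $e_n$, $|n|\leq2L_k$, and of the $f_{l,i}$, $l\leq k$. By \eqref{eq:hsupport} and \eqref{eq:g}, the vectors $q_n$, $|n|\leq2L_k$, and $p_{l,i}$, $l\leq k$, span $\HH_k$, and by counting dimensions they form a basis of it. Hence $T$ is a well-defined bijection of the space of finitely supported vectors, and $h_{k,i}=T^iy_k$ for $-L_k<i<L_k$. Since $\|q_n\|\leq2(1+|n|)^3$, we have $\|T^sy_k\|\leq C_k(1+|s|)^3$ for all $s\in\ZZ$.

For $t\geq0$, put $g_n^t=g_{n+t}-T^tg_n$ and $h_{k,i}^t=h_{k,i+t}-T^th_{k,i}$. Then
\begin{equation}\label{eq:powers}
T^t(\omega_ne_n)=\omega_{n+t}e_{n+t}+g_n^t,\qquad T^t(\rho_{k,i}f_{k,i})=\rho_{k,i+t}f_{k,i+t}+h_{k,i}^t,
\end{equation}
\begin{equation}\label{eq:hsum}
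\sum_i\|h_{k,i}\|\leq\Gamma_k,\qquad\sum_i\|h_{k,i}^t\|\leq\Gamma_k\quad\text{if }t\leq L_k^3.
\end{equation}
Observe that $g_n^t=0$ unless $(n,n+t]$ contains an endpoint of some $I_j$, and that $h_{k,i}^t=0$ if $-L_k<i\leq i+t<L_k$.

\begin{lemma}\label{lem:bounded}
$T$ extends to a bounded operator on $\HH$. The vectors $p_{k,0}$ are periodic and dense in $\HH$. If $n\in I''_j$, $\sigma(j)=k$, $r_j\geq Q_k$ and $L_k^2$ divides $n$, then
$$T^ne_0=p_{k,0}+(1+n)^{-1}e_n.$$
\end{lemma}

\begin{proof}
We use \eqref{eq:powers} with $t=1$. The first terms define a permutation of the basis with bounded weights. If $g_n^1\neq0$, then $n$ is heavy and $\|g_n^1\|/\omega_n\leq(1+n)^{-2}$. If $h_{k,i}^1\neq0$, then $\rho_{k,i}\geq M_k/e$, so that $\sum_i\|h_{k,i}^1\|/\rho_{k,i}\leq e4^{-k}$. The second terms therefore define a nuclear operator. The other assertions follow from $p_{k,0}=y_k+k^{-1}f_{k,0}$ and $q_0=e_0$.
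\end{proof}

\subsection{Behaviour of the hypercyclic orbits}

\begin{proposition}\label{prop:confined}
Let $x$ be a hypercyclic vector for $T$ and let $R>0$. The set $\{t\in\NN\setminus W:\ \|T^tx\|\leq R\}$ has density zero.
\end{proposition}

\begin{proof}
We may assume $R\geq\|x\|$. Let $\mathcal E_l$ be the set of integers $t<L_l^3$ at distance less than $2L_l$ from a positive multiple of $L_l^2$. It is finite and has at most $8\tau/L_l$ elements in any interval $[0,\tau]$. Hence $\mathcal E=\bigcup_l\mathcal E_l$ has density zero. We say that $t$ is {\it good} if $t\notin W\cup\mathcal E$ and $\|T^tx\|\leq R$, and that $t$ is {\it of rank} $k$ if $L_k^3\leq t<L_{k+1}^3$. We have to prove that the good integers have density zero.

Let $u_k$ be the orthogonal projection of $x$ onto $\HH_k$, and write
$$u_k=b_k+\sum_{|n|\leq2L_k}a_nq_n,\qquad x-u_k=\sum_{|n|>2L_k}a_n\omega_ne_n+\sum_{l>k}\sum_i\beta_{l,i}\rho_{l,i}f_{l,i},$$
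with $b_k\in P_k$. The coefficients $a_n$ depend on $k$. We have $|a_n|\omega_n\leq R$ for $|n|>2L_k$, and $|\beta_{l,i}|\rho_{l,i}\leq R$.

Let $t$ be a good integer of large rank $k$. Put $G_n=g_{n+t}$ if $|n|\leq2L_k$, and $G_n=g_n^t$ otherwise. By \eqref{eq:powers},
\begin{equation}\label{eq:expansion}
T^tx=T^tb_k+\sum_{n\leq26t}a_nG_n+\sum_na_n\omega_{n+t}e_{n+t}+\sum_{l>k}\sum_i\beta_{l,i}\rho_{l,i+t}f_{l,i+t}+w,
\end{equation}
where
$$w=\sum_{n>26t}a_nG_n+\sum_{l>k}\sum_i\beta_{l,i}h_{l,i}^t.$$
By \eqref{eq:g}, the first two terms in \eqref{eq:expansion} belong to $P_k\subset\HH_k$. Moreover $\|G_n\|\leq2(|n|+t)$.

\smallskip
\noindent{\it Step 1: $\|w\|\leq R$.} If $n>26t$ and $G_n\neq0$, then $(n,n+t]$ contains $20r_j$ or $25r_j$ for some $j\in\mathcal J$, and $r_j>t$. Hence $n$ is heavy. These terms contribute $\lesssim R/t$.

If $l\geq k+2$, then $t\leq L_l/2$, so that $h_{l,i}^t=0$ for $|i|<L_l/2$. For the other $i$ we have $\rho_{l,i}\geq l^{-1}e^{L_l/(2l)}$. By \eqref{eq:Gamma} and \eqref{eq:hsum}, the block $l$ contributes at most $4^{-l}R$.

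It remains to consider $l=k+1$. By \eqref{eq:g}, the vectors $h_{k+1,i}^t$ have no component on the block $k+1$. Reading \eqref{eq:expansion} on this block and using the two previous bounds, we get $|\beta_{k+1,i}|\rho_{k+1,i+t}\leq2R$. If $h_{k+1,i}^t\neq0$, then $|i|\geq L_{k+1}$ or $|i+t|\geq L_{k+1}$, because $t\notin\mathcal E_{k+1}$. In both cases $|\beta_{k+1,i}|\leq2R/M_{k+1}$. This block contributes at most $2\cdot4^{-k-1}R$.

\smallskip
\noindent{\it Step 2: if $|n|\leq2L_k$, or if $n\leq26t$ and $G_n\neq0$, then $|a_n|\lesssim R(|n|+t)^{-3}$.} Reading \eqref{eq:expansion} on $e_{n+t}$, we find
$$|a_n|\omega_{n+t}\leq2R\quad\text{whenever }n+t>2L_k.$$
Suppose first that $|n|\leq t/20$, which includes the case $|n|\leq2L_k$. Then $n+t$ is heavy, since $n+t\in I'_j$ would give $t\in W$, and the estimate follows. Suppose now that $|n|>t/20$. If $n$ is heavy, we use $|a_n|\omega_n\leq R$. Otherwise $n\in I'_j$ for some $j$. Then $n+t\notin I'_j$ because $G_n\neq0$. Nor can $n+t$ belong to $I'_{j'}$ with $j'>j$, since this would give $19r_{j'}\leq t\leq24r_{j'}$. Thus $n+t$ is heavy and the estimate follows again.

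Step 2 yields $\|u_k-b_k\|\lesssim RL_k^{-5}$ and $\|\sum_{n\leq26t}a_nG_n\|\lesssim R/t$. Therefore $b_k\to x$ as $k\to+\infty$ along the ranks of good integers. Moreover, by \eqref{eq:expansion} and Step 1,
\begin{equation}\label{eq:small}
|\langle T^tb_k,f_{l,i}\rangle|\leq3R\quad\text{for all }l\leq k\text{ and all }i.
\end{equation}

\smallskip
\noindent{\it Step 3: counting.} Write $b_k=\sum_{l\leq k}\sum_i\xi_{l,i}p_{l,i}$ and set $s_l=M_l\max_i|\xi_{l,i}|$. The vectors $h_{l',i'}$ have no component on the blocks $l\geq l'$. By \eqref{eq:Gamma} and \eqref{eq:hsum}, for every $n\geq0$,\begin{equation}\label{eq:block}
\big|\langle T^nb_k,f_{l,i+n}\rangle-\xi_{l,i}\rho_{l,i+n}\big|\leq\sum_{l<l'\leq k}4^{-l'}s_{l'}.
\end{equation}
Fix $l_0\geq1$ and let $s=\max_{l_0\leq l\leq k}s_l$. For $l\geq l_0$, the right-hand side of \eqref{eq:block} is at most $s/12$. Since $x$ is hypercyclic, there is $n$ such that $|\langle T^nx,f_{l_0,0}\rangle|>8R$. If $k$ is the rank of a good integer and is large enough, we thus have $|\langle T^nb_k,f_{l_0,0}\rangle|>7R$, and \eqref{eq:block} forces $s>6R$.

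Choose $l\in[l_0,k]$ and $i$ such that $M_l|\xi_{l,i}|=s$. If $|i+t|\geq L_l$, then \eqref{eq:block} gives $|\langle T^tb_k,f_{l,i+t}\rangle|\geq11s/12>3R$, contrary to \eqref{eq:small}. Hence the good integers of rank $k$ lie in fewer than $2L_l$ classes modulo $L_l^2$. For $\tau\geq L_k^3$, at most $4\tau/L_{l_0}$ of them lie in $[0,\tau]$.

Now let $\tau$ be of large rank $k$. Applying this bound to the ranks $k$ and $k-1$, we see that $[0,\tau]$ contains at most $8\tau/L_{l_0}+L_{k-1}^3$ good integers. Since $L_{k-1}^3\leq\tau^{1/3}$ and $l_0$ is arbitrary, the good integers have density zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}

Enumerate as $(\chi_d)_{d\geq0}$ all the maps $\chi_d:F_d\to\NN$ whose domain $F_d$ belongs to $\mathcal K$. Let $\mathcal J^{(d)}$ be the set of odd multiples of $2^d$. These sets are syndetic and pairwise disjoint. For $\nu\in\NN$, let $\mathcal J_\nu$ be the union of the $\mathcal J^{(d)}$ such that $\nu\in F_d$, and let $\sigma_\nu$ be equal to $\chi_d(\nu)$ on $\mathcal J^{(d)}$. Let $T_\nu$ be the operator on $\HH$ associated with $(\mathcal J_\nu,\sigma_\nu)$. We denote by $W_\nu$, $L_k^\nu$ and $p^\nu_{k,i}$ the corresponding objects.

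Let $F\in\mathcal K$ and let $V_\nu\subset\HH$, $\nu\in F$, be nonempty open sets. Choose integers $k_\nu$ such that $p^\nu_{k_\nu,0}\in V_\nu$, and let $d$ be such that $\chi_d$ is the map $\nu\mapsto k_\nu$ on $F$. If $j\in\mathcal J^{(d)}$ is large and if $n\in I''_j$ is a multiple of all the $(L^\nu_{k_\nu})^2$, then Lemma \ref{lem:bounded} gives $T_\nu^ne_0\in V_\nu$ for every $\nu\in F$. Since $\mathcal J^{(d)}$ is syndetic, these integers $n$ have positive lower density. This proves (a). In particular each $T_\nu$ is hypercyclic, and hence chaotic by Lemma \ref{lem:bounded}.

If $F\notin\mathcal K$, no $F_d$ contains $F$. Thus $\bigcap_{\nu\in F}\mathcal J_\nu=\varnothing$ and $\bigcap_{\nu\in F}W_\nu=\varnothing$. The components of a hypercyclic vector for $\bigoplus_{\nu\in F}T_\nu$ are hypercyclic. By Proposition \ref{prop:confined}, its orbit visits the unit ball along a set of density zero. This proves (b).

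Finally, both components of a hypercyclic vector for $T_\nu\oplus T_\nu^2$ are hypercyclic for $T_\nu$, and there is no $t$ such that $t\in W_\nu$ and $2t\in W_\nu$. The same argument shows that $T_\nu\oplus T_\nu^2$ is not upper frequently hypercyclic. \qed

\end{document}
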